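\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Wilson ratio of the multichannel Kondo problem\\
away from the Emery-Kivelson point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a spin $1/2$ coupled by an $XXZ$ exchange to $k\ge2$ equivalent
channels, in the scaling limit, at an arbitrary distance $\eta$ from the
Emery-Kivelson point ($\eta=1$ is the isotropic model). The Wilson ratio is
found in closed form:
$R_W=\frac{(k+2)^2(k+4)}{36}\,[1+\frac{k-2}{6k}(\eta^{-1}-\eta)^2]^{-1}$.
For $k>2$ this fixes a function that boundary conformal field theory had left
undetermined, and it disproves a conjecture of Bortz and Kl\"umper. The
amplitudes of the singular susceptibility and specific heat are also
calculated. For two channels we obtain the Kondo temperature to all orders in
$\eta$, and the logarithmic law by which the Wilson ratio approaches $8/3$.
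\end{abstract}

\maketitle

A spin $1/2$ overscreened by $k\ge2$ channels of electrons \cite{NB} has
singular low-temperature thermodynamics, which is known exactly when the
exchange is isotropic \cite{BA,AL}. The Wilson ratio
$R_W=(T\chi_{imp}/C_{imp})/(T\chi_{bulk}/C_{bulk})$ then tends to
$R_{iso}=(k+2)^2(k+4)/36$ as $T\to0$ \cite{AL}. Here
$\chi_{imp}=\chi-\chi_{bulk}$ refers to a field along $z$ that acts on the
impurity and on the electrons alike. For $k=2$, Emery and Kivelson \cite{EK}
found that a special value of the longitudinal coupling $J_z$ makes the
anisotropic model quadratic. Sengupta and Georges \cite{SG} showed that
$\chi_{imp}$ is zero there. Expanding to second order in the deviation of $J_z$,
they obtained $R_W=8/3$ and identified the Kondo temperature.

For $k>2$, however, the isotropic value does not survive anisotropy. Fabrizio
and Gogolin \cite{FG} for $k=4$, and Ye \cite{Ye} for all $k$, showed that there
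are then \emph{two} leading irrelevant operators, and that $R_W$ depends on the
ratio of their couplings. Neither work determines this ratio. It should be a
function of
\begin{equation}
\eta=1-\frac{kJ_z}{4\pi v_F}=1-\frac{2k\delta}{\pi},
\end{equation}
where $\delta$ is the phase shift produced by $J_z$. The Emery-Kivelson point is
$\eta=0$, and the isotropic model is reached as $\eta\to1$.

The anisotropic model has also been treated by the Bethe ansatz \cite{TBA,BK}.
In the exactly screened and two-channel cases, Bortz and Kl\"umper \cite{BK}
found that anisotropy affects the Wilson ratio only through a rescaling of the
field. They conjectured the analogous law for $k\ge3$. With the present
definition of $\chi_{imp}$, it would mean that $R_W=R_{iso}$ independently of
$\eta$.

In this note we calculate the missing ratio of couplings, and find
\begin{equation}\label{main}
R_W=\frac{(k+2)^2(k+4)}{36}
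\left[1+\frac{k-2}{6k}\Big(\frac1\eta-\eta\Big)^2\right]^{-1}
\end{equation}
for all $k\ge2$ and $0<|\eta|\le1$. We then obtain the amplitudes of
$\chi_{imp}$ and $C_{imp}$, eq.~(\ref{Fk}). For $k=2$ we also obtain the
constants that accompany the logarithms, eq.~(\ref{two}), so that the
calculation of ref.~\cite{SG} is carried to all orders in $\eta$.

The derivations are field-theoretical, and use three published results, each
stated where it is needed: the nature of the infrared fixed point, the
commutativity of the impurity transfer matrices, and the expression of the
partition function through a differential equation. Eq.~(\ref{main}) follows
from the first two. The third gives the amplitudes, and with them a second,
independent derivation of eq.~(\ref{main}).

We start from chiral fermions on the full line, with free hamiltonian $H_0$ and
spin density $s^a(x)$, coupled to the impurity spin $S^a$:
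\begin{equation}
H=H_0+J_zS^zs^z(0)+J_\perp[S^xs^x(0)+S^ys^y(0)]
+h\Big[S^z+\int dx\,s^z(x)\Big].
\end{equation}
The bulk values are $\chi_{bulk}=k/4\pi v_F$ and
$C_{bulk}=\frac{4\pi^2}{3}T\chi_{bulk}$. The modes of the currents
$J^a=2\pi v_Fs^a$ obey
$[J^a_n,J^b_m]=i\epsilon^{abc}J^c_{n+m}+\frac k2n\,\delta^{ab}\delta_{n+m,0}$.
They can be written in terms of a boson $\Phi$ and of $Z_k$ parafermions
$\psi_\pm$ of dimension $1-1/k$ \cite{ZF}:
\begin{equation}
J^z=\sqrt{k/2}\;\partial\Phi,\qquad
J^\pm=\sqrt k\,\psi_\pm e^{\pm i\sqrt{2/k}\,\Phi}.
\end{equation}
As in refs.~\cite{SG,FG}, we remove the bulk Zeeman term by shifting $s^z$ by
$-\chi_{bulk}h$. The field on the impurity becomes
$h-J_z\chi_{bulk}h=\eta h$. A rotation generated by $S^z\Phi(0)$ then removes
$J_z$, and leaves
\begin{equation}\label{Hp}
H'=H_0+g\,[S^+V_-(0)+S^-V_+(0)]+\eta hS^z,\qquad
V_\pm=\psi_\pm e^{\pm i\alpha\Phi},\qquad \alpha=\eta\sqrt{2/k}.
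\end{equation}
Here $g\propto J_\perp$ is normalized by
$\langle V_+(\tau)V_-(0)\rangle=|\tau|^{-2d}$, with
\begin{equation}
d=1-\epsilon/k,\qquad \epsilon=1-\eta^2 .
\end{equation}
The scaling limit removes the cutoff at fixed $g$ and $\eta$. It describes the
easy-axis model with small $J_\perp$, far below the bandwidth. The free energy
is even in $\eta$, as one sees from $\Phi\to-\Phi$ and spin reversal. We
therefore take $0<\eta<1$ and treat the end points as limits.

Our first input is that this model flows to the same fixed point as the
isotropic one \cite{ALPC,Ye}. The boundary operators of the spin sector are then
the current-algebra descendants of the identity and of a spin-one primary
$\phi^a$, of dimension $\Delta=2/(k+2)$ \cite{AL}. The lowest ones that are
invariant under rotations about $z$ and under spin reversal have dimension
$1+\Delta$ \cite{Ye}. We write the leading perturbation as
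$O=\lambda_1O_1+\lambda_2O_2$, with
\begin{equation}
O_1=\frac2kJ^z_{-1}\phi^z,\qquad
O_2=J^x_{-1}\phi^x+J^y_{-1}\phi^y-\frac4kJ^z_{-1}\phi^z .
\end{equation}
Both are Virasoro primaries. By the current algebra, $J^a_1J^b_{-1}\phi^b$ (no
sum) equals $\frac k2\phi^a$ if $a=b$, and $\phi^a$ otherwise. Hence
$J^z_1O_1=\phi^z$ and $J^z_1O_2=0$, so that $O_2$, like $\phi^z$, is purely
parafermionic. The same rule shows that $O_1$ and $O_2$ are orthogonal, and that
the squared norm of $O$ is
\begin{equation}
N=\frac2k\lambda_1^2+\frac{(k-2)(k+4)}{k}\lambda_2^2 .
\end{equation}

The field couples to a conserved charge. It therefore acts by shifting $J^z$,
which adds $-h\lambda_1\phi^z$ to $O$ \cite{AL,Ye}. For $k>2$, the second-order
contribution to the free energy is
\begin{align}
\delta F&=-\frac12\int_0^{1/T}d\tau\left[
N\Big(\frac{\pi T}{\sin\pi T\tau}\Big)^{2+2\Delta}
+\lambda_1^2h^2\Big(\frac{\pi T}{\sin\pi T\tau}\Big)^{2\Delta}\right]
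\nonumber\\
&=\mbox{const.}-A\,T^{2\Delta-1}
\Big[\lambda_1^2h^2+\frac{2\Delta}{2\Delta+1}\pi^2T^2N\Big],
\end{align}
with $A>0$. We used the fact that the finite part of
$\int_0^\pi\sin^{-2-2\Delta}x\,dx$ is
$\frac{2\Delta}{2\Delta+1}\int_0^\pi\sin^{-2\Delta}x\,dx$. Higher orders and
less relevant operators are subleading. It follows that
\begin{equation}\label{RW}
R_W=\frac{2\lambda_1^2}{3\Delta^2N}
=\frac{k(k+2)^2}{12}
\left[1+\frac{(k-2)(k+4)}{2}\frac{\lambda_2^2}{\lambda_1^2}\right]^{-1}.
\end{equation}
Up to this point we have followed refs.~\cite{FG,Ye}. For $k=2$ the operator
$O_2$ is null, the powers become logarithms, and $R_W=8/3$.

We now determine $\lambda_2/\lambda_1$ for $k>2$. Set $h=0$ and regard $x$ as
time, so that the electrons live on the thermal circle $u=2\pi T\tau$. The
impurity then acts on their states as an operator,
\begin{equation}\label{Z}
{\cal Z}(\zeta)={\rm tr}_S\Big[e^{-4\pi i(1-\eta)J^z_0S^z/k}\;
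{\cal P}\exp\,\zeta\!\int_0^{2\pi}\!du\,(S^+V_-+S^-V_+)\Big],
\qquad\zeta\propto gT^{d-1}.
\end{equation}
The first factor is the contribution of the zero mode of $J^z$ to the $J_z$
term. The ultraviolet divergences only renormalize the ground-state energy, that
is, they multiply $\cal Z$ by a number. The vacuum eigenvalue of $\cal Z$ is the
impurity partition function.

The operator (\ref{Z}) is a transfer matrix of the type introduced in
ref.~\cite{BLZ}. Our second input, from ref.~\cite{L} and from sections 2 and 3
of ref.~\cite{KL}, where $\eta$ is called $\beta$, is that
\begin{equation}\label{comm}
[{\cal Z}(\zeta),{\cal Z}(\zeta')]=0 ,
\end{equation}
and that $\cal Z$ preserves the level and the value of $J^z_0$ in each
representation of the current algebra. The first correction to $\cal Z$ at high
temperature must therefore commute with the first correction at low temperature.
The idea that integrability constrains the irrelevant couplings is familiar from
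single-channel problems \cite{BLZ,LS} and from dual screening charges
\cite{Fat}. Here it is enough to apply it to two states.

Let $|\sigma\rangle$ be the highest-weight state of spin $j$, with $0<j<k/2$.
Only $j=1/2$ is needed, but a general $j$ provides a check. We put
\begin{equation}
r=\frac{2j}{k},\qquad\rho=1-2r,\qquad K=\frac{k+2}{k},\qquad
n^2=\frac{r(1-r)}{K}.
\end{equation}
Let $a_m$ be the modes of $\partial\Phi$, and $L_m$ the Virasoro generators of
the parafermions alone. The parafermionic weight of $|\sigma\rangle$ is
$\frac{j(j+1)}{k+2}-\frac{j^2}{k}=\frac{n^2}{2}$. The level-one subspace with
$J^z_0=j$ is spanned by $J^z_{-1}|\sigma\rangle$ and
$J^+_{-1}J^-_0|\sigma\rangle$. It has the orthonormal basis
\begin{equation}
|1\rangle=a_{-1}|\sigma\rangle,\qquad |2\rangle=n^{-1}L_{-1}|\sigma\rangle .
\end{equation}

Consider high temperature first. At order $\zeta^2$, the two terms of the trace
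combine into an integral over the centre and the length $u$ of the interval
between two spin flips. The centre drops out between states of equal level. On
our subspace this term is thus proportional to
\begin{equation}
M=\int_0^{2\pi}du\,V_+(u/2)V_-(-u/2).
\end{equation}
Its integrand is a product of a bosonic and a parafermionic factor. We write
$s=\sin(u/2)$ and $c=\cos(u/2)$, and drop overall constants.

The bosonic factor is
$(2s)^{-\alpha^2}:\exp i\alpha[a_0u+2s(a_1+a_{-1})+\dots]:$. Its expectation
value in $|\sigma\rangle$ is $(2s)^{-\alpha^2}e^{i\eta ru}$. This is multiplied
by $2i\alpha s$ if one of the two external states carries $a_{-1}$, and by
$1-4\alpha^2s^2$ if both do.

The parafermionic factor is obtained from
\begin{equation}
\langle\sigma|J^+(u/2)J^-(-u/2)|\sigma\rangle=\sum_{m\ge0}(2j+km)e^{-imu}
=-\frac{k}{4s^2}\,(1-r+re^{iu})
\end{equation}
by dividing out the bosonic factor at $\eta=1$. The result is
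$(2s)^{-2+2/k}q(u)$, where
\begin{equation}
q=e^{i\rho u/2}(c-i\rho s),\qquad q'=-2Kn^2s\,e^{i\rho u/2},\qquad
q''=-Kn^2e^{i\rho u/2}(c+i\rho s).
\end{equation}
A parafermionic primary $X$ of weight $w$ obeys
\begin{equation}\label{prim}
[L_m,X(u)]=e^{imu}(-i\partial_u+mw)X(u).
\end{equation}
Hence $L_{-1}$ on one external state acts on this factor as the operator
$D=2s\,\partial_u+2(1-1/k)c$, and $L_{-1}$ on both acts as $n^2+D^2-cD$. These
operations replace $q$ by $2sq'$ and by $n^2q+4s^2q''$ respectively.

Collecting the factors, with $W=(2s)^{-2d}e^{i\nu u}$ and $\nu=\eta r+\rho/2$,
we have
\begin{align}
M_{11}&=\int_0^{2\pi}du\,W\,(1-4\alpha^2s^2)(c-i\rho s),\nonumber\\
M_{22}&=\int_0^{2\pi}du\,W\,[\,c-i\rho s-4Ks^2(c+i\rho s)\,],\\
M_{12}&=M_{21}=-8i\alpha Kn\,I,\qquad I=\int_0^{2\pi}du\,Ws^3.\nonumber
\end{align}
The divergence cancels in $M_{11}-M_{22}$. The integral $I$ is not zero, since
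$e^{-i\pi\nu}I=\int_0^{2\pi}(2s)^{-2d}s^3\cos\nu(u-\pi)\,du$ and $|\nu|<1/2$.
Because $3-2d=K-\alpha^2$, integrating $\partial_u(Ws^3)$ gives
$(K-\alpha^2)\int_0^{2\pi}Ws^2c\,du=-2i\nu I$. Therefore
\begin{equation}
M_{11}-M_{22}=-8i\nu I+4i\rho(K+\alpha^2)I
=-\frac{8iI}{k}\,[\,kr\eta-(1+\eta^2)\rho\,],
\end{equation}
and
\begin{equation}\label{UV}
(M_{11}-M_{22},\;M_{12})\;\propto\;
\Big(kr\eta-(1+\eta^2)\rho,\;\;(k+2)\,n\sqrt{2/k}\;\eta\Big).
\end{equation}

Consider now low temperature. At the fixed point the impurity commutes with the
currents, and acts as a number $z_0$ on each representation. Thus
${\cal Z}\propto z_0+z_1T^\Delta\hat O+o(T^\Delta)$, where $\hat O$ is the
average of $O(u)$ over the circle. Its matrix elements are fixed by the current
algebra in terms of $\bar\phi=\langle\sigma|\phi^z|\sigma\rangle$. For $j=1/2$
the product $z_1\bar\phi$ is not zero. It is the electron-electron-$\phi$
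coefficient responsible for the $T^\Delta$ term of the resistivity, which was
evaluated in ref.~\cite{AL93}.

The Ward identity and the Wigner-Eckart theorem give
$\langle J^a_{-1}\phi^a\rangle=\bar\phi\,\langle(J^a_0)^2\rangle/j$ (no sum) in
the state $|\sigma\rangle$. Hence $\langle O_1\rangle=r\bar\phi$ and
$\langle O_2\rangle=\rho\bar\phi$. By eq.~(\ref{prim}), the modes of a
parafermionic primary satisfy
\begin{equation}
\langle L_1X_{-1}\rangle=\langle X_1L_{-1}\rangle=w\langle X_0\rangle,\qquad
\langle L_1X_0L_{-1}\rangle=[n^2+w(w-1)]\langle X_0\rangle .
\end{equation}
We apply this to $O_2$, with $w=1+\Delta$, and to the factor $\phi^z$ in
$O_1=\sqrt{2/k}\,\partial\Phi\,\phi^z$, with $w=\Delta$. This gives
\begin{equation}
\hat O_{11}-\hat O_{22}=\frac{\bar\phi\Delta}{n^2}
[(1-\Delta)r\lambda_1-(1+\Delta)\rho\lambda_2],\qquad
\hat O_{12}=\hat O_{21}=\frac{\bar\phi\Delta}{n}\sqrt{2/k}\;\lambda_1,
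\end{equation}
that is,
\begin{equation}\label{IR}
(\hat O_{11}-\hat O_{22},\;\hat O_{12})\;\propto\;
\Big(kr\lambda_1-(k+4)\rho\lambda_2,\;\;(k+2)\,n\sqrt{2/k}\;\lambda_1\Big).
\end{equation}

By eq.~(\ref{comm}), $M$ commutes with $\cal Z$ at every temperature, and hence
with $\hat O$. For symmetric $2\times2$ matrices this means that the vectors
(\ref{UV}) and (\ref{IR}) are parallel. The terms proportional to $kr$ cancel,
and we are left with $\rho\,[(1+\eta^2)\lambda_1-(k+4)\eta\lambda_2]=0$. For
$j=1/2$ we have $\rho=1-2/k\ne0$, so that
\begin{equation}\label{ratio}
\frac{\lambda_2}{\lambda_1}=\frac{\eta+\eta^{-1}}{k+4}.
\end{equation}
Inserting this in eq.~(\ref{RW}) gives eq.~(\ref{main}). As usual, we have taken
for granted that $O$ does not vanish altogether. The amplitude found below
confirms this.

Eq.~(\ref{ratio}) passes three checks. First, all values of $j$ are compatible
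with the same ratio. Second, at $\eta=1$ it gives
$O\propto\vec J_{-1}\cdot\vec\phi$, although isotropy was never imposed. Third,
at large $k$ the flow is perturbative \cite{NB}. The couplings
$x_{z,\perp}=kJ_{z,\perp}/4\pi v_F$ then obey
\begin{equation}
\frac k2\frac{dx_z}{dl}=x_\perp^2(1-x_z),\qquad
\frac k2\frac{dx_\perp}{dl}=x_\perp\Big[x_z-\frac{x_\perp^2+x_z^2}{2}\Big].
\end{equation}
These equations conserve $[1+(1-x_z)^2-x_\perp^2]/(1-x_z)$, whose initial value
is $\eta+\eta^{-1}$. The fixed point $x_z=x_\perp=1$ is therefore approached
with slope $(1-x_\perp)/(1-x_z)=(\eta+\eta^{-1})/2$. By eq.~(\ref{ratio}), this
is also the large-$k$ ratio of the coefficients of $J^x_{-1}\phi^x$ and
$J^z_{-1}\phi^z$ in $O$.

We can now compare with ref.~\cite{BK}. The anisotropy $\gamma$ used there is
given by $\eta^2=1-k\gamma/\pi$, and the field is the local field $\eta h$ of
eq.~(\ref{Hp}). The Wilson ratio of that work is thus $R_W/\eta^2$, and the
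conjectured value is $R_{iso}/\eta^2$. For spin $1/2$, this differs from
eq.~(\ref{main}) at every $k\ge3$ and $\eta^2<1$. The numerical curves of
ref.~\cite{BK} have $k=5$ and $\eta^2\ge0.6$, where the difference is below
$3\%$. The difference is large near the Emery-Kivelson point, where $R_W/\eta^2$
stays finite and tends to $k(k+2)^2(k+4)/[6(k-2)]$.

We turn to the amplitudes, for which we need our third input. Consider
\begin{equation}\label{ODE}
\Psi''(t)=[\kappa^2f(t)^k+p^2]\,\Psi(t),\qquad f=e^t-e^{\eta^2t},
\end{equation}
with
\begin{equation}\label{par}
p=\frac{ik\eta h}{4\pi T},\qquad\kappa=\frac{kT_0}{2\pi T},\qquad
T_0=\Big[\frac{\Gamma(1-d)\,g}{\sqrt k}\Big]^{1/(1-d)}.
\end{equation}
Let $\Sigma(t)=\int_0^tf^{k/2}dt'$. Let $\Psi_m$ be the solution that decays as
${\rm Re}\,t\to+\infty$ along ${\rm Im}\,t=2\pi m/k$, normalized by
$\Psi_0\simeq f^{-k/4}e^{-\kappa\Sigma}$ and
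$\Psi_{\pm1}\simeq\pm if^{-k/4}e^{\kappa\Sigma}$. The spectral determinants of
eq.~(\ref{ODE}) are the vacuum eigenvalues of the Baxter operators associated
with $\cal Z$ \cite{L,KL}. Equivalently, the impurity partition function $Z$ is
given, up to a shift of the ground-state energy $E_0$, by
\begin{equation}\label{stokes}
Z\,\Psi_0=\Psi_1+\Psi_{-1}.
\end{equation}
This correspondence is derived in ref.~\cite{L} by the field-theoretical method
of ref.~\cite{ODEIM}, and we take it as given \cite{norm}. The low-temperature
limit is controlled by the $k$-fold zero at $t=0$. This was used in
ref.~\cite{GLW} for the isotropic model, and in ref.~\cite{Wu} to identify the
fixed point and the exponents of the anisotropic one. We need the coefficient of
the first correction.

Define $y(t)$ by $\Delta\,y^{1/\Delta}=\Sigma(t)$, and put $Y=\sqrt{y'}\,\Psi$.
Then
\begin{equation}
\frac{d^2Y}{dy^2}=[\kappa^2y^k+U(y)]\,Y,\qquad
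U=\frac{p^2+\frac12\{y,t\}}{y'^2},
\end{equation}
where $\{y,t\}$ is the Schwarzian derivative. The rays $\arg y=\pm\pi\Delta$
lead from $t=0$ to $t=\infty\pm2\pi i/k$ \cite{rays}. They form a contour
$\cal C$ on which $U$ is regular and decays as $y^{-2}$. Near $t=0$ we have
$f^{k/2}=(\epsilon t)^{k/2}(1+f_1t+f_2t^2+\dots)$, with $f_1=k(1+\eta^2)/4$ and
$f_2=f_1^2/2+k\epsilon^2/48$. This gives $y'(0)=\epsilon^{1-\Delta}$ and
$\{y,t\}(0)=\frac{12f_2}{k+6}-\frac{6f_1^2}{k+4}$, so that
\begin{equation}\label{U0}
U(0)=\epsilon^{2\Delta-2}\left[p^2-\frac{3k^2}{2(k+4)(k+6)}
\Big(\eta^2+\frac{k-2}{6k}\epsilon^2\Big)\right].
\end{equation}

The Wronskian of $\Psi_0$ and $\Psi_1$ is fixed by the normalization. Hence $Z$
is proportional to the Wronskian of $\Psi_{-1}$ and $\Psi_1$, and
\begin{equation}\label{det}
\ln\frac{Z}{Z_{U=0}}=\ln\det(1+GU)=\int_{\cal C}dy\,U(y)\,G(y,y)+\dots,
\end{equation}
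where $G$ is the Green function on $\cal C$ at $U=0$. By scaling and the WKB
form of the solutions, $|G(y_1,y_2)|\le{\rm const.}\sqrt{\mu(y_1)\mu(y_2)}$ with
$\mu=\min(\kappa^{-\Delta},\kappa^{-1}|y|^{-k/2})$. The series (\ref{det}) thus
proceeds in powers of $\int_{\cal C}|U|\mu\,|dy|$. This is
$O(\kappa^{-2\Delta})$ for $k>2$, and $O(\kappa^{-1}\ln\kappa)$ for $k=2$. The
estimates are uniform for bounded $p$ and small $|\arg\kappa|$, so the expansion
may be differentiated with respect to $h$ and $T$.

For $k>2$, replacing $U$ by $U(0)$ changes the first term by
$o(\kappa^{-2\Delta})$. After rescaling $y$, the potential becomes $y^k+E$ with
$E=\kappa^{-2\Delta}U(0)$, and
$Y_{\pm1}(y;E)=e^{\pm i\pi\Delta/2}\,
Y_0(e^{\mp i\pi\Delta}y;e^{\pm2i\pi\Delta}E)$.
To first order $Y_0(0;E)\propto1+\theta E$, where
$\theta=\int_0^\infty dy\,\Delta y\,(I_{\Delta/2}K_{\Delta/2})(\Delta y^{1/\Delta})$
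is the trace of the Dirichlet Green function on the half line. It is evaluated
with
\begin{equation}\label{IK}
\int_0^\infty dx\,x^{2a-1}I_b(x)K_b(x)
=\frac{\Gamma(a)\Gamma(\frac12-a)\Gamma(b+a)}{4\sqrt\pi\,\Gamma(1+b-a)}.
\end{equation}
Eq.~(\ref{stokes}) at $y=0$ then gives $Z=2\cos(\pi\Delta/2)\,(1-b_kE+\dots)$,
with
\begin{equation}
b_k=4\theta\sin\frac{\pi\Delta}{2}\sin\frac{3\pi\Delta}{2}
=\sqrt\pi\,\Delta^{2-2\Delta}\sin\frac{\pi\Delta}{2}\;
\frac{\Gamma(\Delta)\,\Gamma(\frac12-\Delta)}
{\Gamma(1-\frac\Delta2)\,\Gamma(1-\frac{3\Delta}{2})}>0 .
\end{equation}
Hence, for $k>2$ and $T\to0$ at bounded $h/T$,
\begin{align}\label{Fk}
F_{imp}\simeq{}&E_0-T\ln\Big(2\cos\frac{\pi}{k+2}\Big)\nonumber\\
&-\frac{k^2b_k}{16\pi^2\epsilon^2T}
\Big(\frac{2\pi\epsilon T}{kT_0}\Big)^{2\Delta}
\left[\eta^2h^2+\frac{24\pi^2T^2}{(k+4)(k+6)}
\Big(\eta^2+\frac{k-2}{6k}\epsilon^2\Big)\right].
\end{align}
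This contains the amplitudes of $\chi_{imp}=-\partial_h^2F_{imp}$ and
$C_{imp}=-T\partial_T^2F_{imp}$. Since $2\Delta(2\Delta+1)=4(k+6)/(k+2)^2$,
their ratio is again given by eq.~(\ref{main}).

For $k=2$ the whole contour contributes. It is the imaginary axis $y=i\xi$, and
the first term of eq.~(\ref{det}) is $-\int d\xi\,U\,{\cal G}(\xi)$. Here
$\cal G$ is the diagonal Green function of $-\partial_\xi^2+\kappa^2\xi^2$, given
by Mehler's formula as
${\cal G}=\int_0^\infty dx\,(2\pi\kappa\sinh2x)^{-1/2}e^{-\kappa\xi^2\tanh x}$.
We cut the integral at $|\xi|=\ell$, with $\kappa^{-1/2}\ll\ell\ll1$, and drop
terms that are $o(1/\kappa)$. In the inner part we may use
$U=U(0)=(p^2-\eta^2/8)/\epsilon$, together with
\begin{equation}
\int_{-\ell}^{\ell}d\xi\,{\cal G}
=\frac1{2\kappa}\int_0^\infty\frac{dx}{\sinh x}\,
{\rm erf}\big(\ell\sqrt{\kappa\tanh x}\big)
\simeq\frac{1}{2\kappa}\ln(8e^{\gamma_E}\kappa\ell^2),
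\end{equation}
where $\gamma_E$ is Euler's constant.

In the outer part ${\cal G}\simeq1/(2\kappa|\xi|)$ and $yy'=f$. This part is
therefore $-\kappa^{-1}{\rm Re}\int(p^2+\frac12\{y,t\})\,dt/f$, taken from
$t\simeq i\ell/\sqrt\epsilon$ to infinity. Using $y=\sqrt{2\Sigma}$ and
$f''=(1+\eta^2)f'-\eta^2f$, one finds
\begin{equation}
\frac{\{y,t\}}{f}=-\frac{\eta^2}{4f}
+\frac{d}{dt}\left[\frac{3f'}{4f^2}-\frac{1+\eta^2}{4f}
-\frac{3}{8\Sigma}\right].
\end{equation}
The bracket vanishes at infinity, and tends to
$(2\epsilon^2-\eta^2)/(48\epsilon)$ as $t\to0$. The remaining integral is
${\rm Re}\int dt/f\simeq
-\epsilon^{-1}[\ln(\sqrt\epsilon\,\ell)+\gamma_E+\psi(1/\epsilon)]$, where
$\psi$ is the digamma function. The cutoff $\ell$ cancels between the two parts,
and
\begin{equation}
\ln Z\simeq\ln\sqrt2+\frac{2\pi T}{\Gamma_\eta}
\left[\Big(\frac{\eta^2}{8}-p^2\Big)\Lambda
+\frac{2\epsilon^2-\eta^2}{48}\right],
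\end{equation}
where
\begin{equation}\label{Gam}
\Gamma_\eta=4\epsilon T_0
=4\epsilon\Big[\frac{\Gamma(\epsilon/2)\,g}{\sqrt2}\Big]^{2/\epsilon},\qquad
\Lambda=\ln\frac{2\Gamma_\eta}{\pi\epsilon^2T}-\gamma_E-2\psi(1/\epsilon).
\end{equation}
Up to terms that vanish as $T\to0$, we obtain for two channels at $h=0$:
\begin{equation}\label{two}
\chi_{imp}=\frac{\eta^2\Lambda}{\pi\Gamma_\eta},\qquad
\frac{C_{imp}}{T}=\frac{\pi}{2\Gamma_\eta}
\left[\eta^2\Big(\Lambda-\frac53\Big)+\frac{(1-\eta^2)^2}{3}\right].
\end{equation}

At $\eta=0$, $\Gamma_0=2\pi g^2$ is the width of the Majorana level of
ref.~\cite{EK}. Eq.~(\ref{two}) reduces there to $C_{imp}=\pi T/6\Gamma_0$ and
$\chi_{imp}/\eta^2=(\pi\Gamma_0)^{-1}\ln(2e^{\gamma_E}\Gamma_0/\pi T)$. These
are the free-fermion specific heat and local susceptibility, constants included.
The logarithms of order $\eta^2$ are those of ref.~\cite{SG}. With the
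convention of that paper, the Kondo temperature is, to all orders,
\begin{equation}
T_K=\frac{\Gamma_\eta}{2\pi\eta^2}.
\end{equation}
The Wilson ratio at low but finite temperature is
\begin{equation}
R_W(T)\simeq\frac83\;
\frac{\Lambda}{\Lambda+\frac13[(\eta^{-1}-\eta)^2-5]}.
\end{equation}
It approaches $8/3$ from above when $\eta>(3-\sqrt5)/2$, and from below when
$\eta<(3-\sqrt5)/2$. Close to the solvable point, the limit is reached only when
$\ln(\Gamma_\eta/T)\gg1/(3\eta^2)$.

The anisotropy is thus irrelevant at the overscreened fixed point, but it sets
the direction from which the fixed point is approached, and this direction can
be calculated exactly. The single combination $(\eta^{-1}-\eta)^2$ gives both
the zero-temperature Wilson ratio for $k>2$ and the logarithmic correction to
$8/3$ for $k=2$.

\begin{thebibliography}{99}
\bibitem{norm} The normalizations (\ref{par}) can be checked at high
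temperature. A shift of $t$ turns $\kappa^2f^k$ into
$(e^t-\kappa^{2-2d}e^{\eta^2t})^k$. First-order perturbation theory in
$\kappa^{2-2d}$, with eq.~(\ref{IK}) continued to $a=d$, gives, apart from the
energy shift,
$Z=2\cos\frac{2\pi p}{k}+4\pi^2g^2(2\pi T)^{2d-2}\,\Gamma(1-2d)/
[\Gamma(1-d+\frac{2p}{k})\Gamma(1-d-\frac{2p}{k})]+\dots$.
This is the expansion of the partition function of (\ref{Hp}) to order $g^2$.
\bibitem{rays} Write $t=t_1+it_2$. For $k=2$ the upper ray is the curve
$e^{\epsilon t_1}=\sin(\eta^2t_2)/(\eta^2\sin t_2)$, $0<t_2<\pi$. For $k>2$,
note that $f^{k/2}dt<0$ along the ray. Its tangent thus has angle $\pi-\Theta$,
where $\Theta=\frac k2\arg f$ starts from $k\pi/(k+2)\in(\pi/2,\pi)$. In the
half strip $t_1\ge0$, $0<t_2\le2\pi/k$, the function
$f'/f=\frac12(1+\eta^2)+\frac\epsilon2\coth\frac{\epsilon t}{2}$ has positive
real part and negative imaginary part. The derivative of $\Theta$ along the
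curve, $-\frac k2{\rm Im}(e^{-i\Theta}f'/f)$, is therefore positive at
$\Theta=\pi/2$ and negative at $\Theta=\pi$. So $\Theta$ stays between these
values, and both $t_1$ and $t_2$ increase. Since $\arg f>t_2$, the curve remains
in the half strip, where $f$ has no zero. Hence $t_1\to\infty$ and $t_2$
converges, which requires $\Theta\to\pi$ and $t_2\to2\pi/k$. The lower ray is
the complex conjugate.
\end{thebibliography}

\end{document}
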